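\documentclass[a4paper,10pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\1}{\boldsymbol{1}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\dist}{dist}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumption}{Assumption}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\LARGE Bump detection in stationary Gaussian noise:\\ optimal conditions, long memory and spectral zeros
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Enikeeva, Munk, Pohlmann and Werner showed that, in short memory Gaussian noise, the minimax detection boundary for a bump is determined by the value $f(0)$ of the spectral density. We find the necessary and sufficient condition for their formula. If $f$ is continuous and positive at zero, the formula holds for all diverging bump lengths of order $o(n)$ if and only if $1/f$ is integrable. The same criterion holds under long memory and antipersistence, where we compute the exact constant. For densities with finitely many power-type zeros and poles, which include all non-invertible ARMA models, we obtain the complete phase diagram. There the boundary can depend on the parity of the bump length, and it can fail to exist. The main tool is a non-asymptotic lower bound that is valid for every stationary Gaussian process and requires no decay of correlations.
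\end{abstract}

\textit{Keywords:} minimax testing, change point detection, long memory, minimal processes, non-invertible ARMA processes, Toeplitz determinants

\textit{AMS classification numbers:} Primary 62M07, 62C20, Secondary 60G15, 62M15.

\section{Introduction}

\subsection{Model and problem statement}

Let $(Z_i)_{i\in\Z}$ be a centered stationary Gaussian process. The covariance matrices $\Sigma_n$ of $(Z_1,\dots,Z_n)$ are known and positive definite. We write
\[
\E Z_0Z_k=\int_{-\pi}^{\pi}e^{ik\theta}\,\mu(d\theta),\qquad \mu(d\theta)=f(\theta)\frac{d\theta}{2\pi}+\mu_s(d\theta),
\]
where $\mu_s$ is singular. The observations are
\begin{equation}\label{model}
Y_i=\delta\,\1_{(t,t+\ell]}(i)+Z_i,\qquad 1\le i\le n,
\end{equation}
and their law is $\PP_{t,\delta}$, or $\PP_0$ if $\delta=0$. For a given length $\ell$ we test
\[
H_0:\ \delta=0\qquad\text{against}\qquad H_1:\ |\delta|\ge\Delta,\ t\in\{0,\dots,n-\ell\}.
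\]
The minimax risk over all, possibly randomized, tests $\Phi$ is
\[
R_n(\ell,\Delta)=\inf_\Phi\Big[\PP_0(\Phi=1)+\sup_{t,\,|\delta|\ge\Delta}\PP_{t,\delta}(\Phi=0)\Big].
\]
Given lengths $\ell_n$, a positive sequence $\varphi_n$ is called\footnote{We write $a_n\sim b_n$ if $a_n/b_n\to1$, and $a_n\asymp b_n$ if the ratio is bounded away from $0$ and $\infty$. In \cite{EMPW} the two symbols have the opposite meanings.} a
\begin{description}
\item[detection boundary] if $R_n(\ell_n,c\varphi_n)$ tends to $0$ for all $c>1$ and to $1$ for all $c<1$;
\item[separation rate] if $R_n(\ell_n,c_n\varphi_n)$ tends to $0$ when $c_n\to\infty$ and to $1$ when $c_n\to0$.
\end{description}
We call $(\ell_n)$ \emph{admissible} if $\ell_n\to\infty$ and $\ell_n/n\to0$.

The main theorem of Enikeeva, Munk, Pohlmann and Werner \cite[Theorem 2.1]{EMPW}, in which $\lambda_n=\ell_n/n$, gives the boundary
\begin{equation}\label{old}
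\varphi_n=\sqrt{\frac{2f(0)\log(n/\ell_n)}{\ell_n}}.
\end{equation}
It assumes that $f$ is continuous and bounded away from zero, that the covariances are $O(|k|^{-1-\kappa})$ for some $\kappa>0$, and that $\log n\ll\ell_n\ll n/\log n$. Since \eqref{old} involves only the frequency zero, one may ask which of these conditions are needed. One may also ask what replaces \eqref{old} when $f$ has a pole or a zero.

\subsection{Results}

Suppose first that $\mu_s=0$ and that $f$ is regularly varying at zero with index $1-2H$, where $0<H<1$. We assume nothing about $f$ elsewhere. We prove that
\begin{equation}\label{new}
\varphi_n=\sqrt{\Gamma(3-2H)\sin(\pi H)\,\frac{2f(1/\ell_n)\log(n/\ell_n)}{\ell_n}}
\end{equation}
is the detection boundary for all admissible lengths \emph{if and only if} $1/f$ is integrable. This is Kolmogorov's minimality condition: $Z_0$ cannot be recovered without error from the other values of the process. If $f$ is continuous and positive at zero, \eqref{new} reduces to \eqref{old}. The cases $H>1/2$ and $H<1/2$ are long memory and antipersistence. Theorem \ref{main} gives a criterion that needs no pointwise regularity of $f$, even at zero.

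If $1/f$ is not integrable, distant observations can carry much information about the bump, and the hardest bumps may lie near the ends of the sample. Let $J_\ell(D)$ be the Fisher information about $\delta$ when the process is observed from the infinite past up to time $t+D$. For a large class of processes we show that the problem is governed by
\begin{equation}\label{general}
\varphi_n^2=\max_{\ell_n\le D\le n}\frac{2\log(eD/\ell_n)}{J_{\ell_n}(D)},
\end{equation}
and we decide when this is a boundary and when it is only a rate. We evaluate \eqref{general} for all densities with finitely many power-type singularities.

For example, let $Z_i=\zeta_i+\zeta_{i-1}$ with standard white noise $\zeta$, so that $f(0)=4$. For even $\ell_n$ the boundary is smaller than \eqref{old} by the factor $\sqrt2$. For odd $\ell_n$ there is no boundary, and the separation rate is $\ell_n^{-1/2}$, without a logarithm.

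We do not obtain one explicit formula for all stationary processes. Proposition \ref{example} shows that none of the formulas of this paper holds without some hypothesis, even for densities bounded above and below.

\paragraph{Proof strategy.}
Revealing the past of the noise turns the alternatives into shifts of one causal template in white noise. The order of the starting points then yields a fractional moment bound for the mixture likelihood ratio at certain distances from the end of the sample. There are always many such distances, and we average over them. No entry of $\Sigma_n^{-1}$ has to be estimated. For the upper bounds we scan with linear filters, or with projections onto subspaces whose dimension is controlled by determinants.

\subsection{Related work}

For independent noise the boundary is classical, see D\"umbgen and Spokoiny \cite{DS} and Chan and Walther \cite{CW}. Our first test uses a weighted Bonferroni correction on a sparse grid, as in Walther and Perry \cite{WP}.

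For dependent noise, the closest result that we know is \cite{EMPW}. Its lower bound rests on polynomial decay of the entries of $\Sigma_n^{-1}$, a tool used earlier by Hall and Jin \cite{HJ} for sparse signals. Keshavarz, Scott and Nguyen \cite{KSN} give rates for a single change point in a Gaussian process. Pohlmann, Werner and Munk \cite{PWM} obtain sharp constants in inverse problems from large families of alternatives with non-positive inner products. Abdalla, Paouris and Vershynin \cite{APV} treat general sets of Gaussian mean shifts, with bounds that match up to constant factors under regularity conditions.

Several ingredients have a longer history. The inefficiency of the sample mean when $f$ has a pole or a zero at the origin was quantified by Adenstedt \cite{Ad}. Our factorization of likelihood ratios in time is inspired by sequential change detection, in particular by the Shiryaev--Roberts statistic and the information bounds of Lai \cite{Lai}. The fractional moment method is that of Kahane and Peyri\`ere \cite{KP}, and the selection of distances is a discrete form of F.~Riesz's rising sun lemma.

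\subsection{Organization of the paper}

Section \ref{sec:main} contains the asymptotic and non-asymptotic theorems. Section \ref{sec:arma} applies them to ARMA and fractional models. The proofs are in Section \ref{sec:proofs}.

\section{Main results}\label{sec:main}

\subsection{Notation and assumptions}

With $F_m(\theta)=\sin^2(m\theta/2)/\sin^2(\theta/2)$, put
\[
v(m)=\var(Z_1+\dots+Z_m)=\int F_m\,d\mu,\qquad V(m)=\frac1{2\pi}\int_{-\pi}^\pi\frac{F_m(\theta)}{f(\theta)}\,d\theta\in(0,\infty].
\]
For integers $D\ge\ell$ the information in \eqref{general} is
\[
J_\ell(D)=\sup_{a}\frac{(a_1+\dots+a_\ell)^2}{\var\big(\sum_{i\le D}a_iZ_i\big)},
\]
where $a$ ranges over non-zero finitely supported sequences. It increases to $V(\ell)$ as $D\to\infty$, see Lemma \ref{info}. We abbreviate $S(m)=J_m(m)$. Let $\sigma_p^2=\var(Z_0\mid Z_{-p},\dots,Z_{-1})$ and $\sigma^2=\lim_p\sigma_p^2$. For $0<x<2$ put $\omega(x)=\Gamma(1+x)\sin(\pi x/2)$, so that
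\begin{equation}\label{omega}
\frac1{2\pi}\int_\R\frac{|1-e^{iu}|^2}{|u|^{1+x}}\,du=\frac1{\omega(x)}.
\end{equation}
Finally, let
\[
\kappa_H=\omega(2H)\,\omega(2-2H)=\Gamma(1+2H)\Gamma(3-2H)\sin^2(\pi H).
\]
The next two assumptions are used separately, and only to construct and analyze tests.

\begin{Assumption}\label{A1}
The function $v$ is regularly varying with index $2H$, where $0<H<1$.
\end{Assumption}

This says that the rescaled partial sums converge to fractional Brownian motion. It holds with $H=1/2$ whenever the long-run variance $\lim v(m)/m$ is finite and positive.

\begin{Assumption}\label{A2}
(i) We have $\sigma>0$, and $\log(\sigma_p^2/\sigma^2)\le C_0/p$ for some $C_0\ge1$ and all $p\ge1$.

(ii) We have $\sup_{m\ge1}S(m)/S(Km)\to0$ as $K\to\infty$.
\end{Assumption}

Part (i) holds if the partial autocorrelations are $O(1/k)$. Part (ii) holds if $S(m)\asymp m^a$ for some $a>0$. Neither part requires $1/f$ to be integrable.

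\subsection{Asymptotic detection boundary}

\begin{Theorem}\label{main}
Let Assumption \ref{A1} hold and put
\[
\varphi_n=\frac{\sqrt{2\kappa_H\,v(\ell_n)\log(n/\ell_n)}}{\ell_n}.
\]
\begin{enumerate}
\item[(a)] For every $\alpha\in(0,1)$ there are level $\alpha$ tests, not depending on $\ell_n$, whose maximal type II error at $\Delta=c\varphi_n$ tends to zero for all $c>1$ and all admissible $(\ell_n)$. In particular $R_n(\ell_n,c\varphi_n)\to0$.
\item[(b)] The sequence $\varphi_n$ is the detection boundary for every admissible $(\ell_n)$ if and only if
\begin{equation}\label{criterion}
\lim_{m\to\infty}\frac{\kappa_H\,v(m)V(m)}{m^2}=1.
\end{equation}
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{cor}
Suppose that $\mu_s$ vanishes near zero and that $f$ is regularly varying at zero with index $1-2H$, $0<H<1$. Then \eqref{new} is the detection boundary for every admissible $(\ell_n)$ if and only if $1/f$ is integrable. In particular, if $f$ is continuous and positive at zero, this condition is necessary and sufficient for \eqref{old} to hold for every admissible $(\ell_n)$.
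\end{Corollary}

In \cite{EMPW}, $n\lambda_n$ need not be an integer, and a bump covers $\lfloor n\lambda_n\rfloor$ or $\lceil n\lambda_n\rceil$ points. This changes nothing in these two results. Our test does not use the length, and the lower bound can be applied with $\ell_n=\lfloor n\lambda_n\rfloor$.

For a fixed length no assumption is needed.

\begin{Theorem}\label{fixed}
For every process $Z$, every fixed $\ell$ and every $c>0$, the risk $R_n(\ell,c\sqrt{2\log n})$ tends to $0$ if $c^2V(\ell)>1$, and to $1$ if $c^2V(\ell)<1$.
\end{Theorem}

The next theorem covers processes for which $V$ may be infinite.

\begin{Theorem}\label{edge}
Let Assumption \ref{A2} hold, let $1\le\ell_n=o(n)$, and define $\varphi_n$ by \eqref{general}. Then $\varphi_n$ is a separation rate. A detection boundary exists if and only if $\varphi_n^2S(\ell_n)\to\infty$, and in that case $\varphi_n$ is one.
\end{Theorem}

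To read \eqref{general}, note that about $D/\ell$ disjoint bumps start within distance $D$ of the end of the sample. Each of them carries information at most $J_\ell(D)$.

\begin{Proposition}\label{example}
Let $\mu_s=0$ and $f(\theta)=2+\cos(1/\theta)$. Then
\[
v(m)\sim2m,\qquad V(m)\sim\frac m{\sqrt3},\qquad S(m)\sim\frac{2m}{2+\sqrt3}.
\]
The detection boundary is $\sqrt{2C\log(n/\ell_n)/\ell_n}$ with $C=\sqrt3$ for some admissible lengths, and with $C=2$ for others.
\end{Proposition}

For the first kind of lengths the long-run variance gives the wrong constant. For the second kind both \eqref{general} and $2\log(n/\ell_n)/V(\ell_n)$ do.

\subsection{Non-asymptotic results}

The constant in the following lower bound does not depend on the process.

\begin{Theorem}\label{lower}
For every $\eps\in(0,1)$ there is $K=K(\eps)$ with the following property. For every stationary Gaussian process, all integers $\ell\le D\le n$ and all $\Delta>0$,
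\[
\Delta^2J_\ell(D)\le2(1-\eps)\log\frac D{K\ell}\qquad\Longrightarrow\qquad R_n(\ell,\Delta)\ge1-\eps.
\]
In particular the conclusion holds if $\Delta^2V(\ell)\le2(1-\eps)\log(n/(K\ell))$.
\end{Theorem}

\begin{Theorem}\label{upper}
Let Assumption \ref{A2} hold, and let $c>1$, $\eps>0$. There is $x\ge1$, independent of $n$ and $\ell$, such that $R_n(\ell,\Delta)\le\eps$ whenever $n\ge x\ell$ and
\[
\Delta^2J_\ell(D)\ge2c^2\big(\log(D/\ell)+x\big)\qquad\text{for all }\ell\le D\le n.
\]
\end{Theorem}

\section{ARMA and fractional processes}\label{sec:arma}

\subsection{Application to densities with zeros and poles}

Suppose that $\mu_s=0$ and that the even function $f$ has the form
\begin{equation}\label{FH}
f(\theta)=h(\theta)\prod_{j=0}^r|e^{i\theta}-e^{i\theta_j}|^{\alpha_j},\qquad\alpha_j>-1.
\end{equation}
Here $h$ is continuous and positive on the circle, the $\theta_j\in(-\pi,\pi]$ are distinct, and $\theta_0=0$. We allow $\alpha_0=0$. This class contains all stationary ARMA, fractional ARIMA and Gegenbauer processes, invertible or not, and fractional Gaussian noise. Put
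\[
a_0=\alpha_0+1,\qquad a_j=\alpha_j-1\quad(j\ge1),\qquad a=\max_ja_j>0,\qquad
c_j=\lim_{\theta\to\theta_j}\frac{|\theta-\theta_j|^{1+a_j}}{|e^{i\theta}-1|^2f(\theta)}.
\]
The length $\ell=\ell_n$ enters through
\[
s_j=|e^{i\ell\theta_j}-1|,\qquad N_n=\min\Big\{n,\ \min_{j:\,a_j>0}\big(\ell^a/s_j^2\big)^{1/a_j}\Big\},
\]
where $\ell^a/0=\infty$.

\begin{Theorem}\label{phase}
Assume \eqref{FH} and let $(\ell_n)$ be admissible.
\begin{enumerate}
\item[(a)] If $a<2$ and $N_n/\ell_n\to\infty$, the detection boundary is given by
\[
\frac1{\varphi_n^2}=\frac{B\,\ell_n^a}{2\log(N_n/\ell_n)}+\frac1{2\pi}\sum_{j:\,a_j=0}c_js_j^2,\qquad B=\frac1{\omega(a)}\sum_{j:\,a_j=a}c_j.
\]
\item[(b)] If $a\ge2$ or $N_n/\ell_n$ is bounded, then $\ell_n^{-a/2}$ is a separation rate. Moreover, $\liminf R_n(\ell_n,c\ell_n^{-a/2})>0$ for every $c>0$, so no detection boundary exists.
\end{enumerate}
\end{Theorem}

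The theorem also holds along subsequences, and in this sense the two cases are exhaustive.

\subsection{Examples}

For fractional Gaussian noise with unit variance, $v(m)=m^{2H}$ and the boundary is
\[
\ell_n^{H-1}\sqrt{2\kappa_H\log(n/\ell_n)}.
\]
The moving sums scanned in \cite{EMPW} have asymptotically $\sqrt{\kappa_H}$ times the optimal signal-to-noise ratio. This factor is $1$ for $H=1/2$ and about $0.38$ for $H=0.9$. For $f(\theta)=h(\theta)|e^{i\theta}-1|^{-2d}$, formula \eqref{new} holds with $H=d+1/2$ if $|d|<1/2$. If $d\le-1/2$, the rate is $\ell_n^{d-1/2}$ and there is no boundary.

Now let $f(\theta)=|1+e^{i\theta}|^\alpha$, which is smooth and positive at zero. Let $\ell_n$ be odd and put $L_n=\log(n/\ell_n)$. Theorem \ref{phase} gives
\[
\varphi_n^2\sim\begin{cases}
2f(0)L_n/\ell_n,&-1<\alpha<1,\\[1mm]
\Big(\dfrac{\ell_n}{2f(0)L_n}+\dfrac1{2\pi}\Big)^{-1},&\alpha=1,\\[3mm]
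\dfrac{2f(0)}{\ell_n}\min\Big\{L_n,\dfrac{2-\alpha}{\alpha-1}\log\ell_n\Big\},&1<\alpha<2.
\end{cases}
\]
For $\alpha\ge2$ there is only the rate $\ell_n^{-(\alpha-1)/2}$. For $\alpha=2$ and even $\ell_n$ we have instead $s_1=0$, $a_0=a_1=1$ and $c_0=c_1=1/4$. This gives $\varphi_n^2=4L_n/\ell_n$, as stated in the introduction.

\section{Proofs}\label{sec:proofs}

After some auxiliary results we prove the two upper bounds, then the lower bound, and then the asymptotic theorems. We often write $\ell$ for $\ell_n$ and $J$ for $J_\ell$.

\subsection{Auxiliary results}

\subsubsection{Prediction and information}

We use the Wold decomposition and the Kolmogorov--Szeg\H o formula \cite[Chapter XII]{Doob} in the following form. We have $\sigma^2=\exp(\frac1{2\pi}\int\log f)$. If $\sigma>0$, let $\psi(z)=\sum_{k\ge0}\psi_kz^k$ be the outer function with $|\psi(e^{i\theta})|^2=f(\theta)$ and $\psi_0=\sigma$. Let $\Psi_m$ be the lower triangular $m\times m$ Toeplitz matrix $(\psi_{i-k})$. Then the conditional covariance of $(Z_1,\dots,Z_m)$ given $(Z_i)_{i\le0}$ is $\Psi_m\Psi_m^T$.

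\begin{Lemma}\label{info}
We have $J_\ell(D)\uparrow V(\ell)$ as $D\to\infty$. If $\sigma=0$, then $J_\ell(D)=\infty$. If $\sigma>0$, then
\begin{equation}\label{template}
J_\ell(D)=\|\Psi_D^{-1}\1_{(0,\ell]}\|^2=\sum_{k=1}^Db_k^2,\qquad\text{where}\quad\sum_{k\ge1}b_kz^{k-1}=\frac{1-z^\ell}{(1-z)\psi(z)}.
\end{equation}
\end{Lemma}

\begin{proof}
Optimizing over $(a_i)_{i\le0}$ replaces the variance by the conditional variance given the past. This vanishes if $\sigma=0$. Otherwise \eqref{template} follows, since $\Psi_D^{-1}$ is the Toeplitz matrix of $1/\psi$.

Put $e_\ell(\theta)=\sum_{k=1}^\ell e^{ik\theta}$. Then $\lim_DJ_\ell(D)$ is the squared norm of the functional $p\mapsto\frac1{2\pi}\int p\,\overline{e_\ell}\,d\theta$ on the trigonometric polynomials in $L^2(\mu)$. By Cauchy--Schwarz it is at most $V(\ell)$. If it is finite, the functional is represented by some $g\in L^2(\mu)$. Comparing Fourier coefficients gives $g\,d\mu=e_\ell\,d\theta/2\pi$. Hence $g=e_\ell/f$ Lebesgue almost everywhere, and $\|g\|^2\ge V(\ell)$.
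\end{proof}

In particular $S(m)$ is the sum of the first $m$ squared coefficients of $1/((1-z)\psi(z))$, so $S$ is non-decreasing.

\subsubsection{Determinants}

\begin{Lemma}\label{det}
Let Assumption \ref{A2}(i) hold.
\begin{enumerate}
\item[(a)] The conditional covariance $\Gamma$ of $(Z_{p+1},\dots,Z_{p+m})$ given $Z_1,\dots,Z_p$ satisfies $\Gamma\le e^{C_0m/p}\,\Psi_m\Psi_m^T$.
\item[(b)] Let $m\ge2d$ and $\lambda>1$. There is a subspace $F\subset\R^m$ of dimension at most $C_0(1+\log(m/d))/\log\lambda$ such that every $y$ supported in $\{1,\dots,d\}$ satisfies
\[
\dist(\Psi_m^{-1}y,F)^2\le\lambda\|\Psi_{2d}^{-1}y\|^2.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) We have $\Gamma\ge\Psi_m\Psi_m^T$ and $\det\Gamma=\prod_{k=p}^{p+m-1}\sigma_k^2$. So the eigenvalues of $\Psi_m^{-1}\Gamma\Psi_m^{-T}$ are at least one, and their product is at most $e^{C_0m/p}$.

(b) Consider the quadratic forms $q_m(y)=\|\Psi_m^{-1}y\|^2$ on $\R^d$. They increase with $m$. The matrix of $q_m$ is the upper left $d\times d$ block of $(\Psi_m\Psi_m^T)^{-1}$. Its determinant is the complementary principal minor of $\Psi_m\Psi_m^T$ divided by $\sigma^{2m}$, that is,
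\[
\det q_m=\sigma^{-2m}\prod_{i=d+1}^m\var\big(Z_i\mid Z_k,\ k\le0\text{ or }d<k<i\big).
\]
The $i$th variance is at most $\sigma_{i-d-1}^2$. Therefore
\[
\log\frac{\det q_m}{\det q_{2d}}\le C_0\sum_{k=d}^m\frac1k\le C_0\big(1+\log(m/d)\big).
\]
Diagonalize $q_m$ with respect to $q_{2d}$. All eigenvalues are at least one, so at most $C_0(1+\log(m/d))/\log\lambda$ of them exceed $\lambda$. Take for $F$ the image under $\Psi_m^{-1}$ of the span of the corresponding eigenvectors.
\end{proof}

\begin{Theorem}[Widom \cite{Wi}, see also \cite{DIK}]\label{widom}
If $\mu_s=0$ and $f$ has the form \eqref{FH} with $h$ positive and real analytic on the circle, then $\det\Sigma_n\sim C\sigma^{2n}n^{\sum_j\alpha_j^2/4}$ for some $C\in(0,\infty)$.
\end{Theorem}

\subsubsection{Step function filters}

Let $\mathcal W$ be the countable set of finite sums $w=\sum_rw_r\1_{(x_r,\infty)}$ with rational $w_r,x_r$, $\sum_rw_r=0$ and $\int_0^1w=1$. Put
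\[
Q(w)=-\frac12\sum_{r,r'}w_rw_{r'}|x_r-x_{r'}|^{2H}.
\]

\begin{Lemma}\label{step}
Let Assumption \ref{A1} hold. For $w\in\mathcal W$ and $\ell\to\infty$, uniformly in real $s$ and $m\in[\ell/2,\ell]$,
\[
\var\Big(\sum_{u\in\Z}w\Big(\frac{u-s}m\Big)Z_u\Big)=v(\ell)\big((m/\ell)^{2H}Q(w)+o(1)\big).
\]
Moreover $\inf_{w\in\mathcal W}Q(w)=\kappa_H$.
\end{Lemma}

\begin{proof}
With $k_r=\lfloor s+mx_r\rfloor$, the variance equals $-\frac12\sum w_rw_{r'}v(|k_r-k_{r'}|)$. The first claim follows from the uniform convergence theorem for regularly varying functions \cite[Theorem 1.5.2]{BGT}.

Let $\mathcal H=L^2(\omega(2H)|x|^{1-2H}dx/2\pi)$ and $\hat w(x)=\int w(u)e^{iux}du$. By \eqref{omega}, $Q(w)=\|\hat w\|_{\mathcal H}^2$. By Parseval's identity and \eqref{omega},
\[
\int_0^1w=\langle\hat w,g\rangle_{\mathcal H},\qquad g(x)=\frac{\widehat{\1_{(0,1]}}(x)|x|^{2H-1}}{\omega(2H)},\qquad\|g\|_{\mathcal H}^2=\frac1{\kappa_H}.
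\]
It remains to see that the transforms of step functions are dense in $\mathcal H$, cf.\ \cite{PT}. Let $g_0$ be orthogonal to all of them. Every $w\in C_c^\infty$ is an integral of indicators of bounded intervals, so $g_0$ is orthogonal to $\hat w$. The tempered distribution $g_0(x)|x|^{1-2H}$ therefore vanishes. Real step functions suffice because both forms are real, and rational ones suffice by continuity.
\end{proof}

\subsection{Proofs for Section \ref{sec:main}}

\subsubsection{Upper detection bounds}

Reversing time preserves the law of the noise and maps $t$ to $n-\ell-t$. In both proofs we treat one half of the positions. The final test applies the same rule to the data and to the reversed data, and rejects if either application does.

\begin{proof}[Proof of Theorem \ref{main}(a)]
Enumerate the pairs $(w,\eta)\in\mathcal W\times\{1/2,1/3,\dots\}$ by $k\ge1$. For the $k$th pair and integers $j\ge1$, $i\ge0$, set
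\[
m=n(1+\eta)^{-j},\qquad s=i\eta m,\qquad T_{kji}=\sum_uw\Big(\frac{u-s}m\Big)Y_u,\qquad p_{kji}=\frac{\alpha\eta}{2^{k+3}j^2(i+1)^{1+\eta}}.
\]
Keep only those filters that are non-zero and supported in $\{1,\dots,n\}$. Reject if some $|T_{kji}|$ exceeds $\sqrt{2\log(1/p_{kji})}$ times its standard deviation. The level is at most $\sum p_{kji}\le\alpha/2$.

Let $t\le(n-\ell)/2$, $|\delta|\ge c\varphi_n$ and $L=\log(n/\ell)$. For a fixed pair $(w,\eta)$, choose $j$ with $\ell/(1+\eta)<m\le\ell$, and let $i=\lfloor t/(\eta m)\rfloor$. Then $j=O(L)$, $i=O(n/\ell)$ and
\[
\sum_{u=t+1}^{t+\ell}w\Big(\frac{u-s}m\Big)\ge m(1-3\eta\|w\|_\infty)-O(1).
\]
By Lemma \ref{step}, the standardized mean of $T_{kji}$ is, in absolute value and uniformly in $t$, at least
\begin{equation}\label{snr}
\Big(c\,\frac{1-3\eta\|w\|_\infty}{1+\eta}\sqrt{\frac{\kappa_H}{Q(w)}}-o(1)\Big)\sqrt{2L}.
\end{equation}
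The threshold is at most $(1+o(1))\sqrt{2(1+\eta)L}$. Choose $w$ with $Q(w)<c^2\kappa_H$, and then $\eta$ small. Then \eqref{snr} exceeds the threshold by a diverging amount.

If $w$ is supported in $[-M,M]$, this filter is available for $t\ge(M+1)\ell$ and large $n$. For smaller $t$ use $w=\1_{(0,1]}$ and $\eta=1/4$, which is always available. Now $i=O(1)$, so the threshold is $O(\sqrt{\log L})$, while \eqref{snr} is of order $\sqrt L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Choose $\eta\in(0,1)$ so small that
\begin{equation}\label{eta}
(1-\eta)c\sqrt2>(1+\eta)\big(2\eta+\sqrt{2+2\eta}\big).
\end{equation}
Choose $\lambda$ with $2C_0/\log\lambda\le\eta^2$, and then an integer $K$ with $16\lambda\sup_mS(m)/S(Km)\le\eta^2$. Below, $C$ depends only on these choices. Put
\[
d=\max\{1,\lfloor\ell/(2K)\rfloor\}\ge\frac\ell{4K},\qquad n'=\Big\lfloor\frac{n\log(1+\eta)}{2C_0}\Big\rfloor.
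\]
If $x$ is large, then $n\ge6\ell$ and $n'\ge2\ell$.

\emph{Step 1: whitening.} Let $s_i=n-\ell-id+1$ for $i\ge1$. The $i$th block consists of the positions $t=s_i+u$, $0\le u<d$. We use the blocks that meet $[(n-\ell)/2,n-\ell]$, for which $s_i\ge n/4$. Fix one, and write $s=s_i$ and $m=m_i=\min\{n-s_i,n'\}$. For $0\le u<d$ we have $m-u\ge\max\{\ell,m/2\}$.

Subtract from $(Y_{s+1},\dots,Y_{s+m})$ its conditional mean under $\PP_0$ given $Y_1,\dots,Y_s$, and apply $\Psi_m^{-1}$. Under $\PP_{s+u,\delta}$ the result is
\[
X=\delta g_u+\xi,\qquad g_u=\Psi_m^{-1}\1_{(u,u+\ell]},\qquad\|g_u\|^2=J(m-u)\ge S(\ell).
\]
By Lemma \ref{det}(a), $\xi$ is centered Gaussian with covariance at most $(1+\eta)^2$ times the identity.

\emph{Step 2: a small subspace.} Let $\tau$ be the truncated shift by $\ell$ on $\R^m$. It is a contraction that commutes with $\Psi_m^{-1}$. With $y_u=\Psi_m^{-1}\1_{(0,u]}$ we have $g_u=g_0-y_u+\tau y_u$. If $d=1$, put $F=\{0\}$. Otherwise take $F$ from Lemma \ref{det}(b). Since $\1_{(0,u]}=\1_{(0,2d]}-\1_{(u,2d]}$, we then get
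\[
\dist(y_u,F)^2\le4\lambda S(2d)\le\eta^2S(\ell)/4.
\]
In both cases $E=\R g_0+F+\tau F$ satisfies
\[
\dist(g_u,E)\le\eta\|g_u\|\quad(0\le u<d),\qquad\dim E\le\eta^2\log(m/\ell)+C.
\]

\emph{Step 3: the test.} Let $P_E$ be the orthogonal projection onto $E$. By Gaussian concentration,
\[
\PP\big(\|P_E\xi\|>(1+\eta)(\sqrt{\dim E}+\sqrt{2y})\big)\le e^{-y},\qquad y>0.
\]
Fix $y>0$ and reject if, in some block,
\[
\|P_EX\|>(1+\eta)\Big(\sqrt{\dim E}+\sqrt{2(1+\eta)\log(m/\ell)+2y}\Big).
\]
The level is at most $e^{-y}\sum_i(\ell/m_i)^{1+\eta}\le Ce^{-y}$. Indeed, either $m_i=n-s_i\ge i\ell/(4K)$, or $m_i=n'$, and there are at most $4Kn/\ell$ blocks.

Under $\PP_{s+u,\delta}$ with $|\delta|\ge\Delta$, with probability at least $1-e^{-y}$,
\[
\|P_EX\|\ge(1-\eta)c\sqrt{2\big(\log(m/\ell)+x-\log2\big)}-(1+\eta)\big(\sqrt{\dim E}+\sqrt{2y}\big).
\]
By \eqref{eta}, this exceeds the threshold for all $m\ge\ell$ once $x$ is large in terms of $y$ and $C$. Choose first $y$ with $(2C+1)e^{-y}\le\eps$, and then $x$.
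\end{proof}

\subsubsection{Lower detection bound}

We first study an arbitrary real sequence $\beta_1,\dots,\beta_n$. Under $\mathsf P$ let $X_1,\dots,X_n$ be independent standard normal. Under $\mathsf P_t$ add $\beta_k$ to $X_{t+k}$ for $1\le k\le n-t$. The expectations are $\mathsf E$ and $\mathsf E_t$, and the likelihood ratio is
\begin{equation}\label{LR}
L_t=\prod_{k=1}^{n-t}\exp\big(\beta_kX_{t+k}-\beta_k^2/2\big).
\end{equation}
Fix $\eps\in(0,1)$. Put $A(d)=\frac12\sum_{k\le d}\beta_k^2$ and $g(d)=(1-\eps)\log(d+1)-A(d)$. Call $N\in\{1,\dots,n\}$ a \emph{record} if $g(N)\ge g(d)$ for all $0\le d\le N$, that is, if
\begin{equation}\label{record}
A(N)-A(d)\le(1-\eps)\log\frac{N+1}{d+1},\qquad0\le d\le N.
\end{equation}
Let $\mathcal T_N=\{t:N/2<n-t\le N\}$, so that $|\mathcal T_N|\ge N/2$, and put $\Lambda_N=|\mathcal T_N|^{-1}\sum_{t\in\mathcal T_N}L_t$.

\begin{Lemma}\label{moment}
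Let $\gamma=\eps/(1+\eps)$. If $N$ is a record, then $\mathsf E\Lambda_N^{1+\gamma}\le C_\eps$, where $C_\eps$ depends only on $\eps$.
\end{Lemma}

\begin{proof}
For non-negative numbers, telescoping gives $(\sum_tz_t)^{1+\gamma}\le(1+\gamma)\sum_tz_t(\sum_{s\ge t}z_s)^\gamma$. Hence
\begin{equation}\label{onesided}
\mathsf E\Lambda_N^{1+\gamma}\le2\max_{t\in\mathcal T_N}\mathsf E_t\Big(\frac1{|\mathcal T_N|}\sum_{h\ge0:\ t+h\in\mathcal T_N}L_{t+h}\Big)^\gamma.
\end{equation}
Fix $t$. Write $L_t=U_h\rho_h$, where $U_h$ is the product of the first $h$ factors in \eqref{LR}. Put $M_h=L_{t+h}/\rho_h$. The variables $U_h$ and $L_{t+h}$ depend on disjoint sets of coordinates, so
\[
\mathsf E_tM_h=\mathsf E[U_hL_{t+h}]=1.
\]
For $j\ge0$ let $\mathcal I_j$ consist of those $h$ in \eqref{onesided} for which $e^{-j-1}<(h+1)/(N+1)\le e^{-j}$. We ignore empty sets. The variable $W_j=|\mathcal T_N|^{-1}\sum_{h\in\mathcal I_j}M_h$ satisfies $\mathsf E_tW_j\le4e^{-j}$.

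Under $\mathsf P_t$ we have $\log\rho_h=A(n-t)-A(h)+G_h$. Read backwards in $h$, $G_h$ is a centered Gaussian random walk with variance $2(A(n-t)-A(h))$. For $h\in\mathcal I_j$, \eqref{record} gives $A(n-t)-A(h)\le(1-\eps)(j+1)$. By L\'evy's maximal inequality, $\rho_j^*=\max_{h\in\mathcal I_j}\rho_h$ therefore satisfies
\[
\mathsf E_t(\rho_j^*)^\eps\le2\exp\big((\eps+\eps^2)(1-\eps)(j+1)\big)=2\exp\big(\eps(1-\eps^2)(j+1)\big).
\]
Since $\eps(1-\gamma)=\gamma$, H\"older's inequality yields
\[
\mathsf E_t(\rho_j^*W_j)^\gamma\le\big(\mathsf E_t(\rho_j^*)^\eps\big)^{1-\gamma}(\mathsf E_tW_j)^\gamma\le8e\cdot e^{-\gamma\eps^2j}.
\]
The bracket in \eqref{onesided} is at most $\sum_j\rho_j^*W_j$, and $x\mapsto x^\gamma$ is subadditive. Summing over $j$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
\emph{Step 1: reduction.} The hypothesis forces $J(D)<\infty$, so $\sigma>0$. Let $X$ be normal with mean $\delta\Psi_n^{-1}\1_{(t,t+\ell]}$ and identity covariance. Since $\Sigma_n\ge\Psi_n\Psi_n^T$, we can generate $Y$ by adding independent Gaussian noise to $\Psi_nX$. It is thus enough to bound the risk of tests based on $X$. With $\delta=\Delta$ this is the model above, where $\beta_k=\Delta b_k$ and $A(D)=\Delta^2J(D)/2$.

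\emph{Step 2: there are many records.} The hypothesis gives $g(D)\ge(1-\eps)\log(K\ell)$, whereas $g(d)\le(1-\eps)\log\ell$ for $d<\ell$. The running maximum of $g$ increases only at records, and at a record $N$ it increases by at most $(1-\eps)/N$. So the sum of $1/N$ over the records in $[\ell,D]$ is at least $\log K$.

Let $q\ge4$ and $M\ge1$ be integers. Put $N_0=\ell$, and let $N_{i+1}$ be the first record that is at least $qN_i$. Each interval $[N_i,qN_i)$ contributes at most $1+\log q$ to the sum. If $\log K>M(1+\log q)$, then $N_1,\dots,N_M$ exist and are at most $D$. Write $\Lambda_i$ for $\Lambda_{N_i}$. All positions that occur in these mixtures satisfy $0\le t<n-\ell$.

\emph{Step 3: different records decouple.} Let $1\le i<j\le M$. The variable $\Lambda_i$ depends only on the last $N_i$ coordinates. For $t\in\mathcal T_{N_j}$, the Kullback--Leibler divergence of $\mathsf P_t$ from $\mathsf P$ on these coordinates is $A(n-t)-A(n-t-N_i)$. When we sum over $t$, only terms $\beta_k^2/2$ with $N_j/4<k\le N_j$ occur, each at most $N_i$ times. By convexity and \eqref{record}, the divergence of the mixture $\Lambda_j\,d\mathsf P$ on these coordinates is at most
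\[
\frac{2N_i}{N_j}\big(A(N_j)-A(\lfloor N_j/4\rfloor)\big)\le\frac{2\log4}q.
\]
By Pinsker's inequality the corresponding total variation distance is at most $2/\sqrt q$.

\emph{Step 4: averaging.} Put $\Lambda_i'=\min\{\Lambda_i,T\}$ for some $T\ge1$. Lemma \ref{moment} and Step 3 give
\[
\mathsf E(\Lambda_i-\Lambda_i')\le C_\eps T^{-\gamma},\qquad\mathsf E(\Lambda_i')^2\le T,\qquad\mathsf E\Lambda_i'\Lambda_j'\le\mathsf E\Lambda_i'\Lambda_j\le1+\frac{2T}{\sqrt q}\quad(i<j).
\]
Consequently
\[
\mathsf E\Big|\frac1M\sum_{i=1}^M\Lambda_i-1\Big|\le C_\eps T^{-\gamma}+\Big(\frac TM+\frac{2T}{\sqrt q}+2C_\eps T^{-\gamma}\Big)^{1/2}.
\]
Choose $T$, and then $M$ and $q$, so that this is at most $\eps$. This fixes $K$ in terms of $\eps$ alone. We have found a mixture of alternatives within total variation distance $\eps$ of the null, so the risk is at least $1-\eps$. The last assertion follows from $J_\ell(n)\le V(\ell)$.
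\end{proof}

\subsubsection{Proofs of Theorems \ref{fixed} and \ref{main}(b)}

\begin{proof}[Proof of Theorem \ref{fixed}]
If $c^2V(\ell)<1$, apply Theorem \ref{lower}. If $c^2V(\ell)>1$, Lemma \ref{info} gives a finite filter with $c^2(a_1+\dots+a_\ell)^2>\var(\sum a_iZ_i)$. Scan all its standardized shifts that fit into the sample, with threshold $\sqrt{2\log n}$. This covers all but a bounded number of positions $t$. For those, reject if $|Y_{t+1}|>(\log n)^{1/4}$. Both errors tend to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Under \eqref{criterion} we have $\varphi_n^2V(\ell_n)\sim2\log(n/\ell_n)$. Part (a) and Theorem \ref{lower} show that $\varphi_n$ is the boundary.

Conversely, suppose that \eqref{criterion} fails. By Lemmas \ref{info} and \ref{step}, the lower limit in \eqref{criterion} is at least one. Hence there are $c<1$ and $m_1<m_2<\dots$ with $c^2\kappa_Hv(m_k)V(m_k)>m_k^2$. By Theorem \ref{fixed}, there are strictly increasing $n_k\ge km_k$ such that
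\[
R_n\Big(m_k,\ \frac c{m_k}\sqrt{2\kappa_Hv(m_k)\log(n/m_k)}\Big)\le\frac1k\qquad\text{for }n\ge n_k.
\]
Put $\ell_n=m_k$ for $n_k\le n<n_{k+1}$. This sequence is admissible and $R_n(\ell_n,c\varphi_n)\to0$, so $\varphi_n$ is not a boundary.
\end{proof}

\subsubsection{Remaining proofs}

\begin{proof}[Proof of Corollary \ref{cor}]
Frequencies outside a small fixed neighborhood of zero contribute $O(1)$ to $v(m)$. Inside it, substitute $\theta=x/m$. Potter's bounds \cite[Theorem 1.5.6]{BGT} give $f(x/m)/f(1/m)\le2|x|^{1-2H}\max\{|x|^\eta,|x|^{-\eta}\}$ there, with $\eta$ as small as we like. Dominated convergence and \eqref{omega} give $v(m)\sim mf(1/m)/\omega(2H)$. So Assumption \ref{A1} holds, and the sequence in Theorem \ref{main} is asymptotic to \eqref{new}.

If $1/f$ is integrable, the same argument gives $V(m)\sim m/(f(1/m)\omega(2-2H))$, and \eqref{criterion} follows. Conversely, \eqref{criterion} makes $V(m)$ and $V(m+1)$ finite for large $m$. Since $|e_{m+1}-e_m|=1$, we have $1\le2F_m+2F_{m+1}$, so $1/f$ is integrable.
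\end{proof}

\begin{proof}[Proof of Theorem \ref{edge}]
Let $u_n(x)=\max_{\ell\le D\le n}2(\log(D/\ell)+x)/J(D)$. Then $u_n(1)=\varphi_n^2$ and
\[
|u_n(x)-\varphi_n^2|\le\frac{2|x-1|}{S(\ell)},\qquad u_n(x)\le x\varphi_n^2\quad(x\ge1).
\]
By Theorems \ref{lower} and \ref{upper}, for large $n$ the risk is at least $1-\eps$ if $\Delta^2\le(1-\eps)u_n(-\log K)$, and at most $\eps$ if $\Delta^2\ge c^2u_n(x)$. Thus it tends to zero whenever $\Delta_n/\varphi_n\to\infty$. Also, $\varphi_n$ is a boundary along any subsequence on which $\varphi_n^2S(\ell)\to\infty$.

Now take a subsequence on which $\varphi_n^2S(\ell)$ is bounded. Step 1 of the proof of Theorem \ref{lower}, applied to the single position $t=n-\ell$, gives
\begin{equation}\label{twopoint}
R_n(\ell,\Delta)\ge2\,\PP\big(\mathcal N(0,1)>\Delta\sqrt{S(\ell)}/2\big).
\end{equation}
So the risk tends to one if $\Delta_n/\varphi_n\to0$. This completes the proof that $\varphi_n$ is a separation rate. If $\varphi_n'$ were a boundary, \eqref{twopoint} would force $\varphi_n'/\varphi_n\to\infty$ along this subsequence. The risk at $\varphi_n'/2$ would then tend to zero there, a contradiction.
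\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
If $g$ is continuous and $2\pi$-periodic, the functions $x\mapsto g(m/x)$ converge weak$^*$ in $L^\infty(\R)$ to the mean of $g$. The arithmetic, harmonic and geometric means of $2+\cos$ are $2$, $\sqrt3$ and $G=(2+\sqrt3)/2$. Substituting $\theta=x/m$ gives the claims on $v$ and $V$.

The function $\log|\psi|^2$ is the Poisson integral of $\log f$. Hence $1\le|\psi|^2\le3$ and $|\psi(e^{(-1+ix)/m})|^2\to G$ for every real $x$. It follows that the mean of $|(1-z)\psi(z)|^{-2}$ over $|z|=e^{-1/m}$ is asymptotic to $m/(2G)$. Parseval's identity and Karamata's Tauberian theorem \cite[Corollary 1.7.3]{BGT} give $S(m)\sim m/G$.

Theorem \ref{fixed} and a diagonal argument give $C=\sqrt3$ if $\ell_n$ grows slowly enough.

For $C=2$ the upper bound is Theorem \ref{main}(a). For the lower bound fix $K$, let $\ell=\lfloor n/K\rfloor$, and let $u_1,\dots,u_K$ be the indicators of disjoint bumps. With $\hat u_k(\theta)=\sum_ju_k(j)e^{ij\theta}$,
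\[
(\Sigma_nu_k-2u_k)(j)=\frac1{2\pi}\int_{-\pi}^\pi\cos(1/\theta)\,\hat u_k(\theta)e^{-ij\theta}\,d\theta.
\]
The functions $x\mapsto\hat u_k(x/n)e^{-ijx/n}/n$ are bounded by one and $1$-Lipschitz. So, for fixed $M$, the range $|\theta|\le M/n$ contributes $o(1)$ uniformly in $1\le j\le n$. By Parseval's identity the remaining range contributes a vector of squared norm $O(n/M)$. Thus $\|\Sigma_nu_k-2u_k\|=o(\sqrt n)$. Since $\|\Sigma_n^{-1}\|\le1$, the matrix $(u_k^T\Sigma_n^{-1}u_{k'}/\ell)$ tends to half the identity.

For $\Delta^2=4c^2\log K/\ell$, the average of the $K$ likelihood ratios therefore converges in law under $\PP_0$ to $K^{-1}\sum_k\exp(b\xi_k-b^2/2)$. Here $b=c\sqrt{2\log K}$ and the $\xi_k$ are independent standard normal. For $c<1$ this variable tends to one in probability as $K\to\infty$ \cite[Lemma 6.2]{DS}. A diagonal argument yields $K_n\to\infty$ such that $\ell_n=\lfloor n/K_n\rfloor$ is admissible and $C=2$.
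\end{proof}

\subsection{Proofs for Section \ref{sec:arma}}

\begin{proof}[Proof of Theorem \ref{phase}]
\emph{Step 1: reduction.} The risk is non-decreasing in $f$, because one can add independent noise. Multiplying $f$ by a constant rescales $\Delta$ by its square root. By the Weierstrass and Fej\'er--Riesz theorems, $h$ lies between $(1\pm\eta)|p(e^{i\theta})|^{-2}$ for some real polynomial $p$ without zeros in the closed unit disc. This replacement changes the $c_j$ by factors $1+O(\eta)$ and leaves $N_n$ unchanged. As $\eta>0$ is arbitrary, we may assume $h=|p|^{-2}$. Then $\Pi(z)=1/((1-z)\psi(z))$ satisfies
\begin{equation}\label{Pi}
|\Pi(z)|^2=|p(z)|^2\prod_j|1-ze^{-i\theta_j}|^{-1-a_j},\qquad|z|<1.
\end{equation}
Since $\det\Sigma_n=\prod_{k<n}\sigma_k^2$, Theorem \ref{widom} gives $\sum_{k=m}^{2m-1}\log(\sigma_k^2/\sigma^2)=O(1)$. The $\sigma_k$ decrease, so Assumption \ref{A2}(i) holds.

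\emph{Step 2: Abel means.} For $D\ge\ell$ and $z=e^{-1/D+i\theta}$ put
\[
\tilde J(D)=\sum_{k\ge1}b_k^2e^{-2(k-1)/D}=\frac1{2\pi}\int_{-\pi}^\pi|\Pi(z)|^2|1-z^\ell|^2\,d\theta.
\]
We have $|1-e^{-x+iy}|^2\asymp x^2+\sin^2(y/2)$ for $0\le x\le1$. By \eqref{Pi}, $\tilde J(2D)\le C\tilde J(D)$ with $C$ independent of $\ell$ and $D$. The terms of $\tilde J(D)$ with $k>KD$ sum to at most $e^{-K}\tilde J(2D)$. So for integers $K\ge1$,
\begin{equation}\label{abel}
J(D)\le e^{2/K}\tilde J(KD),\qquad(1-Ce^{-K})\tilde J(D)\le J(KD).
\end{equation}
The same argument without the factor $1-z^\ell$ compares $S(D)$ with $\frac1{2\pi}\int|\Pi(z)|^2d\theta\asymp D^a$. Hence $S(m)\asymp m^a$, Assumption \ref{A2}(ii) holds, and $\tilde J(D)\ge e^{-2}S(\ell)\gtrsim\ell^a$.

In the rest of the proof $\varphi_n$ is given by \eqref{general}, and $\tilde\varphi_n$ is the same expression with $\tilde J$ in place of $J$. Apply \eqref{abel} at $\lfloor D/K\rfloor$ when $D\ge K\ell$. For large $K$ this gives
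\[
\varphi_n^2\le\frac{\tilde\varphi_n^2}{1-Ce^{-K}}+C_K\ell^{-a},\qquad\tilde\varphi_n^2\le e^{2/K}\varphi_n^2+C_K\ell^{-a}.
\]
Also $\varphi_n^2\ge2/S(\ell)$. By Theorem \ref{edge} and \eqref{twopoint}, the conclusion of (b) holds if $\ell^a\tilde\varphi_n^2$ is bounded, and $\tilde\varphi_n$ is a boundary if $\ell^a\tilde\varphi_n^2\to\infty$.

\emph{Step 3: localization.} Put $k_j(y)=(D^{-2}+y^2)^{-(1+a_j)/2}$ and $\rho=e^{-\ell/D}$. At $\theta=\theta_j+y$, the ratio $|\Pi(z)|^2/(c_jk_j(y))$ tends to one as $(1/D,y)\to0$. Away from the $\theta_j$ the integrand of $\tilde J$ is bounded, while $\tilde J\gtrsim\ell^a\to\infty$. Averaging over $\pm y$, we obtain, uniformly in $D\ge\ell$,
\begin{equation}\label{local}
\tilde J(D)\sim\sum_j\frac{c_j}{2\pi}I_j,\qquad I_j=\int_{-1}^1\Big[|1-\rho e^{i\ell y}|^2+\rho s_j^2\cos(\ell y)\Big]k_j(y)\,dy.
\end{equation}
The bracket is the average of $|1-\rho e^{i\ell(\theta_j\pm y)}|^2$, so it is non-negative.

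\emph{Step 4: proof of (b).} For $|y|\le1/\ell$ the bracket is at least a constant times $\ell^2y^2+s_j^2$. Hence
\[
I_j\gtrsim s_j^2D^{a_j}+\ell^2\int_{1/D}^{1/\ell}y^{1-a_j}\,dy.
\]
If $a_j=a\ge2$, the second term is at least $\ell^a\log(D/\ell)$. If $N_n/\ell$ is bounded, then for large $n$ some $j$ with $a_j>0$ has $s_j^2D^{a_j}=\ell^a(D/N_n)^{a_j}\gtrsim\ell^a(D/\ell)^{a_j}$. In both cases $\tilde J(D)\gtrsim\ell^a\log(eD/\ell)$, so $\ell^a\tilde\varphi_n^2$ is bounded.

\emph{Step 5: proof of (a).} Let $D/\ell\to\infty$ and put $I_j'=\int_{-1}^1|1-\rho e^{i\ell y}|^2k_j(y)\,dy$. We use the bound $|1-\rho e^{i\ell y}|^2\le\min\{4,\ell^2(D^{-2}+y^2)\}$. It gives $I_j'=O(\log\ell)$ if $a_j\le0$. If $0<a_j<2$, the substitution $u=\ell y$, dominated convergence and \eqref{omega} give $I_j'\sim2\pi\ell^{a_j}/\omega(a_j)$.

If $a_j=a$, then $N_n/\ell\to\infty$ forces $s_j\to0$. So for every $j$,
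\[
0\le\rho s_j^2\int_{-1}^1(1-\cos\ell y)k_j(y)\,dy\le s_j^2I_j'/2=o(\ell^a).
\]
The integral $\int_{-1}^1k_j$ is $O(1)$ if $a_j<0$, is $2\log D+O(1)$ if $a_j=0$, and is of order $D^{a_j}$ if $a_j>0$. With $B'=\pi^{-1}\sum_{a_j=0}c_js_j^2$, \eqref{local} becomes
\begin{equation}\label{expansion}
\tilde J(D)\sim B\ell^a+B'\log(D/\ell)+\mathcal E(D),\qquad\mathcal E(D)\asymp\sum_{a_j>0}s_j^2D^{a_j}.
\end{equation}

Put $L=\log(N_n/\ell)$ and $G(x)=2x/(B\ell^a+B'x)$. The function $G$ is increasing, $G(x)/x$ is non-increasing, and $\ell^aG(L)\to\infty$. It remains to show that $\tilde\varphi_n^2\sim G(L)$.

For $D=\lfloor N_n/L\rfloor$ we have $\log(D/\ell)\sim L$. Also $\mathcal E(D)=o(\ell^a)$, because $s_j^2N_n^{a_j}\le\ell^a$ whenever $a_j>0$. So $\tilde\varphi_n^2\ge(1-o(1))G(L)$. In particular, a maximizer $D$ in the definition of $\tilde\varphi_n$ satisfies $x=\log(D/\ell)\to\infty$.

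If $x\le L+\sqrt L$, then \eqref{expansion} gives $\tilde\varphi_n^2\le(1+o(1))G(x)\le(1+o(1))G(L)$. Otherwise $N_n<n$, so $s_j^2N_n^{a_j}=\ell^a$ for some $j$ with $a_j>0$. Then $\mathcal E(D)\gtrsim\ell^ae^{a_j(x-L)}$, and hence $\mathcal E(D)\ge B\ell^ax/L$ for large $n$. Thus $\tilde J(D)\ge(1-o(1))(x/L)(B\ell^a+B'L)$, and again $\tilde\varphi_n^2\le(1+o(1))G(L)$.
\end{proof}

\end{document}
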